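\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\n}{\mathrm{n}}
\newcommand{\bn}{\mathrm{bn}}
\newcommand{\fresh}{\mathrel{\#}}
\newcommand{\ch}{\mathrel{\dot\leftrightarrow}}
\newcommand{\bis}{\mathrel{\dot\sim}}
\newcommand{\nil}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fr}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\ass}[1]{(\!|#1|\!)}
\newcommand{\mk}[1]{\langle #1\rangle}
\newcommand{\case}{\mathbf{case}\;}
\newcommand{\tr}[4]{#1\rhd #2\xrightarrow{#3}#4}

\title{Psi-calculi by selection:\\ a short proof of congruence and the structural laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

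\begin{document}
\maketitle

\begin{abstract}
Bengtson, Johansson, Parrow and Victor showed that in every psi-calculus strong bisimilarity is compositional, induces a congruence, and satisfies the structural laws. We give a short, self-contained proof, for the original semantics and under the original assumptions.

The proof rests on a description of transitions in closed form. An agent first selects one or two prefixes without consulting its environment, and the selection is then tested against a single assertion. The selections of a parallel composition are the products of the selections of its parts. Associativity and scope extension thereby become identities of multisets, and no derivation ever has to be moved from one frame or subject to another.
\end{abstract}

\section{Introduction}

Psi-calculi~\cite{BJPV} add arbitrary data and an arbitrary logic to the pi-calculus. An agent may contain assertions, possibly about its private names, and these decide which conditions hold and which terms denote the same channel. The central result about the framework is that a few assumptions on the logic suffice for the usual algebraic theory of strong bisimilarity.

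The hard part of that result is preservation by parallel composition. In $P\mid R$, a move of $R$ is derived in an environment containing the assertions of $P$, and its subject may mention private names of $P$. If $P$ is replaced by a bisimilar $Q$, both the environment and the subject have to change. The original proof rebuilds the derivation, using five lemmas that each involve an induction over transitions, and the structural laws need further arguments. {\AA}man Pohjola~\cite{AP} later simplified parts of the theory by annotating transitions with the prefix they come from. His derivations still depend on the assertions of the neighbouring agents.

We remove this dependence. A \emph{selection} of an agent records which prefixes are about to act, which conditions guard them, and what stays behind, with all restrictions moved to the outside. It mentions no environment and no action. We prove that a transition is the same thing as a selection that passes an entailment test. When $P$ is replaced by $Q$, the selection of $R$ can then be reused unchanged. The same characterisation gives the structural laws.

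Apart from the routine fact that the semantics is equivariant, the development contains one induction over transitions, run in parallel with one over selections. We use no result about psi-calculi from the literature and add no assumption. In particular the logic need not be monotonic, and channel equivalence need not be reflexive.

Section~\ref{sec:def} recalls the definitions. Section~\ref{sec:sel} introduces selections and proves the characterisation. Section~\ref{sec:rel} compares the method with earlier work and credits its ingredients. The algebraic results are stated and proved in Section~\ref{sec:bis}, and Section~\ref{sec:conc} concludes.

\section{Definitions}\label{sec:def}

The calculus in this section is that of~\cite{BJPV}.

\subsection{Nominal datatypes}

We work with nominal sets~\cite{Pitts} over a countably infinite set of names. Each element $X$ has a finite support $\n(X)$, and $a\fresh X$ means $a\notin\n(X)$. We use two elementary facts. An equivariant function does not enlarge supports, and an equivariant property that holds for one choice of fresh names holds for all. Sequences of binders have no repetitions. Names called just \emph{fresh} are distinct and fresh for everything mentioned so far.

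Substitution $X[\tilde x:=\tilde L]$ of terms for distinct names is any equivariant function satisfying:
\begin{enumerate}
\item[Law 1.] If $\tilde x\subseteq\n(X)$ then $\n(\tilde L)\subseteq\n(X[\tilde x:=\tilde L])$.
\item[Law 2.] If $\tilde y\fresh X,\tilde x$ then $X[\tilde x:=\tilde L]=((\tilde y\;\tilde x)\cdot X)[\tilde y:=\tilde L]$.
\end{enumerate}

\subsection{Terms, conditions, and assertions}

A psi-calculus is given by three nominal sets with substitution: terms $M,N,K,L$, conditions $\varphi$, and assertions $\Psi$. It also has four equivariant operators: a condition $M\ch N$ for any two terms, a composition $\Psi\otimes\Psi'$, a unit $\one$, and an entailment relation $\Psi\vdash\varphi$. We write $\Psi\simeq\Psi'$ if the two assertions entail the same conditions. There are two requisites:
\begin{itemize}
\item For each $\Psi$, the relation $\Psi\vdash M\ch N$ is symmetric and transitive.
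\item Composition preserves $\simeq$, and up to $\simeq$ it is associative and commutative with unit $\one$.
\end{itemize}
We use the second requisite silently. To entail a collection of conditions is to entail each of them.

\subsection{Agents and frames}

The agents, taken up to alpha equivalence, are
\[
P ::= \nil \;\big|\; \overline MN.P \;\big|\; \underline M(\lambda\tilde x)N.P \;\big|\; \case\tilde\varphi:\tilde P \;\big|\; (\nu a)P \;\big|\; (P\mid P) \;\big|\; {!P} \;\big|\; \ass\Psi .
\]
We call the output and input forms \emph{prefixes}, with \emph{subject} $M$. In an input, $\tilde x\subseteq\n(N)$ binds in $N$ and $P$. An agent is \emph{guarded} if all its assertions lie under prefixes. The body of a replication and the branches of a case must be guarded.

Substitution extends to agents homomorphically, avoiding capture, and Law 2 extends with it.\footnote{As in~\cite{BJPV}, substitution is taken to map agents to agents. If in some instance it can break the requirement $\tilde x\subseteq\n(N)$, let the offending input accept nothing. The proofs are unaffected.} For an input $I=\underline M(\lambda\tilde x)N_0.P$, write $I\succ_N P'$ if $N=N_0[\tilde x:=\tilde L]$ and $P'=P[\tilde x:=\tilde L]$ for some $\tilde L$. By Law 2 the choice of $\tilde x$ is immaterial. Moreover,
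\begin{equation}\label{eq:supp}
I\succ_N P' \quad\text{implies}\quad \n(P')\subseteq\n(I)\cup\n(N).
\end{equation}
Indeed, given $b\fresh I,N$, choose $\tilde x$ without $b$. Then $b\fresh P$, and $b\fresh\tilde L$ by Law 1.

A \emph{frame} $(\nu\tilde b)\Psi$ is an assertion under a sequence of binders, up to alpha equivalence. It entails $\varphi$ if $\Psi\vdash\varphi$ when the binders are chosen fresh for $\varphi$. Frames are equivalent, written $\simeq$, if they entail the same conditions. They are composed by renaming their binders apart and composing their assertions. The frame of an agent is given by
\[
\Fr(\ass\Psi)=\Psi,\qquad \Fr(P\mid Q)=\Fr(P)\otimes\Fr(Q),\qquad \Fr((\nu b)P)=(\nu b)\Fr(P),
\]
and is $\one$ for all other forms.

\subsection{Operational semantics}

The actions $\alpha,\beta$ are outputs $\overline K(\nu\tilde a)N$ with $\tilde a\subseteq\n(N)$, inputs $\underline KN$, and $\tau$. Here $K$ is the subject and $N$ the object. The bound names $\bn(\alpha)$ are $\tilde a$ for an output and empty otherwise. They belong to $\n(\alpha)$. In a transition they bind in the object and the derivative, and transitions are identified up to alpha equivalence. The rules are in Table~\ref{tab:sos}. They are equivariant, and hence so is the transition relation.

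\begin{table}[ht]
\begin{gather*}
\textsc{In}\;\frac{\Psi\vdash M\ch K\qquad I\succ_N P'}{\tr\Psi I{\underline KN}{P'}}\;\text{$I$ has subject $M$}
\qquad
\textsc{Out}\;\frac{\Psi\vdash M\ch K}{\tr\Psi{\overline MN.P}{\overline KN}P}
\\[1.5ex]
\textsc{Case}\;\frac{\tr\Psi{P_i}\alpha{P'}\qquad\Psi\vdash\varphi_i}{\tr\Psi{\case\tilde\varphi:\tilde P}\alpha{P'}}
\qquad
\textsc{Rep}\;\frac{\tr\Psi{P\mid{!P}}\alpha{P'}}{\tr\Psi{{!P}}\alpha{P'}}
\\[1.5ex]
\textsc{Com}\;\frac{\tr{\Psi_Q\otimes\Psi}P{\overline M(\nu\tilde a)N}{P'}\quad
\tr{\Psi_P\otimes\Psi}Q{\underline KN}{Q'}\quad
\Psi\otimes\Psi_P\otimes\Psi_Q\vdash M\ch K}
{\tr\Psi{P\mid Q}\tau{(\nu\tilde a)(P'\mid Q')}}\;\tilde a\fresh Q
\\[1.5ex]
\textsc{Par}\;\frac{\tr{\Psi_Q\otimes\Psi}P\alpha{P'}}{\tr\Psi{P\mid Q}\alpha{P'\mid Q}}\;\bn(\alpha)\fresh Q
\qquad
\textsc{Scope}\;\frac{\tr\Psi P\alpha{P'}}{\tr\Psi{(\nu b)P}\alpha{(\nu b)P'}}\;b\fresh\alpha,\Psi
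\\[1.5ex]
\textsc{Open}\;\frac{\tr\Psi P{\overline M(\nu\tilde a)N}{P'}}{\tr\Psi{(\nu b)P}{\overline M(\nu\tilde a\cup\{b\})N}{P'}}\;b\fresh\tilde a,\Psi,M\text{ and }b\in\n(N)
\end{gather*}
\caption{Transition rules; \textsc{Par} and \textsc{Com} also have mirror images. Here $\Fr(P)=(\nu\tilde b_P)\Psi_P$ and $\Fr(Q)=(\nu\tilde b_Q)\Psi_Q$. \textsc{Par} requires $\tilde b_Q\fresh\Psi,P,\alpha$. \textsc{Com} requires $\tilde b_P\fresh\Psi,P,Q,\tilde b_Q,M$ and $\tilde b_Q\fresh\Psi,P,Q,\tilde b_P,K$. \textsc{Open} may insert $b$ at any position of $\tilde a$.}
\label{tab:sos}
\end{table}

\section{Selections}\label{sec:sel}

\subsection{Solutions and selections}

A \emph{component} is a prefix, a case, a replication or an assertion agent. An \emph{item} is a component, a condition $[\varphi]$, or a \emph{marked} prefix $\mk A$.

\begin{definition}[Solutions]
A \emph{solution} $(\nu\tilde c)X$ is a finite multiset $X$ of items under a finite set $\tilde c$ of binders. Solutions are identified up to renaming of binders, and up to adding or deleting binders that are fresh for $X$. A particular pair $\tilde c,X$ is a \emph{presentation}.
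\end{definition}

The restriction $(\nu b)E$ of a solution adds a binder. The product is
\[
(\nu\tilde c)X\mid(\nu\tilde d)Y=(\nu\tilde c\tilde d)(X\uplus Y),
\]
for presentations that are \emph{apart}, meaning $\tilde c\fresh\tilde d,Y$ and $\tilde d\fresh X$. Solutions thus form a commutative monoid whose unit is the empty solution $\nil$, and
\begin{equation}\label{eq:sol}
(\nu a)\nil=\nil,\qquad(\nu a)(\nu b)E=(\nu b)(\nu a)E,\qquad E\mid(\nu a)F=(\nu a)(E\mid F)\ \text{ if }a\fresh E .
\end{equation}
Every agent is built from components by $\nil$, parallel composition and restriction. It therefore denotes a solution, with the same support, and we use the same letter for both. We write $P\equiv Q$ if the agents $P$ and $Q$ denote the same solution.

We display a presentation as $(\nu\tilde c)(S\mid\Phi\mid\Gamma)$, where $S$ holds the components, $\Phi$ the conditions and $\Gamma$ the marked prefixes. The solution is \emph{idle} if $\Gamma$ is empty, and \emph{active} otherwise. The composition of the assertions that are members of $S$ is written $\Psi_S$. It is determined up to $\simeq$, and is $\one$ if there are none.

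\begin{definition}[Selections]
The relation $P\leadsto E$, read ``$E$ is a selection of $P$'', is generated by
\begin{gather*}
\frac{\text{$A$ is $\nil$ or a component}}{A\leadsto A}\qquad
\frac{\text{$A$ is a prefix}}{A\leadsto\mk A}\qquad
\frac{P\leadsto E\quad Q\leadsto F}{P\mid Q\leadsto E\mid F}\qquad
\frac{P\leadsto E}{(\nu b)P\leadsto(\nu b)E}\\[1ex]
\frac{P_i\leadsto E\quad E\text{ active}}{\case\tilde\varphi:\tilde P\leadsto E\mid[\varphi_i]}\qquad
\frac{P\mid{!P}\leadsto E\quad E\text{ active}}{{!P}\leadsto E}
\end{gather*}
\end{definition}

The first lemma says that selecting respects $\equiv$ and does not disturb the frame.

\begin{lemma}[Shape]\label{lem:shape}
Selection is equivariant, and the only idle selection of $P$ is $P$. If $P\leadsto E$ then:
\begin{enumerate}
\item[(a)] $\n(E)\subseteq\n(P)$, and if $P$ is guarded then no item of $E$ is an assertion.
\item[(b)] If $P\equiv Q$ then $Q\leadsto E$.
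\item[(c)] If $\Fr(P)=(\nu\tilde b)\Psi_P$ with $\tilde b\fresh P$, then $E=(\nu\tilde b\tilde c)(S\mid\Phi\mid\Gamma)$ with $\tilde c$ fresh and $\Psi_S\simeq\Psi_P$.
\end{enumerate}
\end{lemma}
\begin{proof}
The opening claims and (a) are immediate by induction on the six rules.

Name the restrictions of $P$ that lie outside components by a sequence $\tilde b\fresh P$, from left to right, and let $A_1,\dots,A_n$ be the components of $P$. By the rules for parallel composition and restriction, the selections of $P$ are exactly the solutions
\[
(\nu\tilde b)(E_1\mid\dots\mid E_n)\qquad\text{with }A_i\leadsto E_i .
\]
By equivariance and (a), this set depends only on the solution $(\nu\tilde b)(A_1\mid\dots\mid A_n)$. This proves (b).

For (c), use the given $\tilde b$ for this naming. Then $\Psi_P$ is composed of units and of the assertions among the $A_i$. If $A_i$ is an assertion then $E_i=A_i$. Otherwise $A_i$ is guarded, so $E_i$ contributes no assertion. Take for $\tilde c$ the binders of the $E_i$, chosen fresh.
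\end{proof}

It follows that for any presentation $(\nu\tilde c)(S\mid\Phi\mid\Gamma)$ of any selection of $P$,
\begin{equation}\label{eq:frame}
\Psi\otimes\Fr(P)\vdash\varphi\iff\Psi\otimes\Psi_S\vdash\varphi\qquad\text{whenever }\tilde c\fresh\Psi,\varphi .
\end{equation}
For the presentation in (c), with all binders fresh, this is the definition of entailment by a frame. Any other admissible presentation differs from that one, vacuous binders aside, by a permutation that fixes $\Psi$ and $\varphi$.

\subsection{Tests and outcomes}

We ask two separate questions about a selection: whether it may act, and what results if it does.

\begin{definition}[Test]
Let $E=(\nu\tilde c)(S\mid\Phi\mid\Gamma)$, with $\tilde c$ fresh for $\Psi$ and for the subject of $\alpha$, if it has one. We write $\Psi\models E:\alpha$ if
\[
\Psi\otimes\Psi_S\vdash\Phi,\;M\ch K
\]
where either
\begin{itemize}
\item $\Gamma$ is one prefix with subject $M$, and $\alpha$ has subject $K$; or
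\item $\Gamma$ is an output and an input, with subjects $M$ and $K$, and $\alpha=\tau$.
\end{itemize}
\end{definition}

\begin{definition}[Outcomes]
For $E=(\nu\tilde c)(S\mid\Phi\mid\Gamma)$, the \emph{outcomes} $E\xmapsto{\alpha}T$ are as follows, where $K$ is arbitrary.
\[
\begin{array}{llll}
\Gamma&\alpha&T&\text{provided that}\\\hline
\rule{0pt}{3ex}\mk{\overline MN.P}&\overline K(\nu\tilde a)N&(\nu\,\tilde c\setminus\tilde a)(S\mid P)&\tilde a\text{ lists }\tilde c\cap\n(N)\text{ in any order}\\
\mk I&\underline KN&(\nu\tilde c)(S\mid Q)&I\succ_NQ\text{ and }\tilde c\fresh N\\
\mk{\overline MN.P}\mid\mk I&\tau&(\nu\tilde c)(S\mid P\mid Q)&I\succ_NQ
\end{array}
\]
Outcomes are identified up to alpha conversion of $\bn(\alpha)$, just as transitions are. We say that $E$ \emph{realises} $(\Psi,\alpha,T)$ if $\Psi\models E:\alpha$ and $E\xmapsto\alpha T$.
\end{definition}

By equivariance, each definition can be evaluated on any presentation that meets its freshness requirement, and the two need not use the same presentation. The test ignores objects and derivatives. The outcomes ignore subjects, conditions and the environment.

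For an example, borrowed from~\cite{BJPV}, let assertions be finite sets of names under union, with $\Psi\vdash a\ch b$ iff $a,b\in\Psi$. Omitting objects,
\[
(\nu a)(\ass{\{a\}}\mid\overline a.\nil)\mid(\nu b)(\ass{\{b\}}\mid\underline b.\nil)
\;\leadsto\;
(\nu ab)\big(\ass{\{a\}}\mid\ass{\{b\}}\mid\mk{\overline a.\nil}\mid\mk{\underline b.\nil}\big).
\]
The test for $\tau$ in the environment $\one$ is just $\{a,b\}\vdash a\ch b$. Extending the scopes of $a$ and $b$ in the agent does not change the selection.

Call $E$ and $F$ \emph{complementary} if one marks just an output and the other just an input. If $E\mid F$ has an outcome, then $F$ is idle, or $E$ is idle, or the two are complementary. The next two lemmas evaluate the definitions in these situations.

\begin{lemma}[Outcomes]\label{lem:out}
The following hold up to alpha conversion of outcomes.
\begin{enumerate}
\item[(a)] If $Q$ is an agent, the outcomes of $E\mid Q$ are the $(\alpha,\,T\mid Q)$ with $E\xmapsto\alpha T$ and $\bn(\alpha)\fresh Q$.
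\item[(b)] If $E$ marks just an output and $F$ just an input, the outcomes of $E\mid F$ are the $(\tau,\,(\nu\tilde a)(T\mid U))$ with $E\xmapsto{\overline M(\nu\tilde a)N}T$, $F\xmapsto{\underline KN}U$ and $\tilde a\fresh F$. The names $\tilde a$ can always be taken fresh.
\item[(c)] Let $E\xmapsto\alpha T$. If $b\fresh\alpha$ then $(\nu b)E\xmapsto\alpha(\nu b)T$. If $\alpha=\overline K(\nu\tilde a)N$ and $b\in\n(N)\setminus\tilde a$, then $(\nu b)E\xmapsto{\overline K(\nu\tilde a\cup\{b\})N}T$. Every outcome of $(\nu b)E$ whose action does not contain $b$ arises in one of these two ways.
\end{enumerate}
\end{lemma}
\begin{proof}
We use presentations with fresh binders.

(a) The binders of $Q$ occur neither in the items of $E$ nor in the term sent or received. By~\eqref{eq:supp} they do not occur in the continuations either, so they can be moved back onto the components of $Q$. The binders of $E$ do not occur in $Q$, so $Q$ can be moved out of their scope.

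(b) Renaming names $\tilde a\fresh F$ to fresh ones in $N,T,U$ alpha-converts the outcome of $E$, yields an outcome of $F$ by equivariance, and leaves $(\nu\tilde a)(T\mid U)$ unchanged. So it suffices to consider
\[
E=(\nu\tilde c)(S\mid\Phi\mid\mk{\overline{M_0}N.P}),\qquad F=(\nu\tilde d)(S'\mid\Phi'\mid\mk I),
\]
with $\tilde a$ listing $\tilde c\cap\n(N)$. Here $\tilde d\fresh N$. If $I\succ_NQ$ then $\tilde c\setminus\tilde a\fresh Q$ by~\eqref{eq:supp}, and hence
\[
(\nu\tilde c\tilde d)(S\mid S'\mid P\mid Q)=(\nu\tilde a)\big((\nu\,\tilde c\setminus\tilde a)(S\mid P)\mid(\nu\tilde d)(S'\mid Q)\big).
\]
As $Q$ varies, the two sides range over the two sets claimed to be equal.

(c) Compare $E=(\nu\tilde c)X$ with $(\nu b\tilde c)X$, which is admissible for an input action not containing $b$. If the action is an output whose object contains $b$, then $b$ joins the list $\tilde a$, at any position. Otherwise it stays on the derivative.
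\end{proof}

\begin{lemma}[Tests]\label{lem:test}
Let $P\leadsto E$, and let $F=(\nu\tilde d)(S\mid\Phi\mid\Gamma)$ be a selection, with $\tilde d$ fresh for $\Psi$, $P$ and the subject of $\alpha$. Let $\Psi^+\simeq\Psi\otimes\Psi_S$.
\begin{enumerate}
\item[(a)] If $F$ is idle, then $\Psi\models E\mid F:\alpha$ iff $\Psi^+\models E:\alpha$.
\item[(b)] If $E$ is idle, then whether $\Psi\models E\mid F:\alpha$ depends on $P$ only through the conditions entailed by $\Psi^+\otimes\Fr(P)$.
\item[(c)] If $E$ and $F$ are complementary and $\beta$ has the same subject as the prefix in $\Gamma$, then $\Psi\models E\mid F:\tau$ iff $\Psi^+\models E:\beta$ and $\Psi^+\otimes\Fr(P)\vdash\Phi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Present $E$ as $(\nu\tilde c)(S'\mid\Phi'\mid\Gamma')$ with $\tilde c$ fresh. The test of $E\mid F$ asks that $\Psi^+\otimes\Psi_{S'}$ entail $\Phi'$, $\Phi$ and one channel condition. In (a), $\Phi$ and $\Gamma$ are empty, so this is the test of $E$. In (b), $\Phi'$ and $\Gamma'$ are empty, so the conditions are determined by $F$ and $\alpha$; they do not contain $\tilde c$, and~\eqref{eq:frame} applies. In (c), $\Phi'$ and the channel condition make up the test of $E$ at $\beta$, by channel symmetry, and~\eqref{eq:frame} applies to $\Phi$.
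\end{proof}

\subsection{Transitions in closed form}

\begin{theorem}[Characterisation]\label{thm:char}
There is a transition $\tr\Psi P\alpha{P'}$ with $P'$ denoting $T$ if and only if some selection of $P$ realises $(\Psi,\alpha,T)$.
\end{theorem}
\begin{proof}
From left to right we use induction on the derivation of the transition. From right to left we use induction on the height of the derivation of the selection, which is necessarily active. The rules of the two systems pair off, so we treat both directions together.

\smallskip\noindent\textsc{In}, \textsc{Out}.
The only active selection of a prefix $A$ is $\mk A$. Its test and its outcomes restate the rule.

\smallskip\noindent\textsc{Rep}.
Both rules pass from $P\mid{!P}$ to $!P$ and change nothing else.

\smallskip\noindent\textsc{Case}.
Let $P_i\leadsto E$. Then $E\mid[\varphi_i]$ has the same outcomes as $E$. Since $P_i$ is guarded, no item of $E$ is an assertion. Hence $\Psi\models E\mid[\varphi_i]:\alpha$ iff $\Psi\models E:\alpha$ and $\Psi\vdash\varphi_i$.

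\smallskip\noindent\textsc{Scope}, \textsc{Open}.
From left to right, the side conditions make $b$ fresh for $\Psi$ and the subject of $\alpha$. From right to left, we arrange $b\fresh\Psi,\alpha$ by a renaming, which preserves heights. In both cases $(\nu b)E$ and $E$ have the same test. Lemma~\ref{lem:out}(c) matches their outcomes with the two rules.

\smallskip\noindent\textsc{Par}.
This rule corresponds to a selection $E\mid Q$ of $P\mid Q$ whose second factor is idle. By equivariance, whether $\Psi_Q\otimes\Psi\models E:\alpha$ does not depend on the choice of $\tilde b_Q\fresh\Psi,P,\alpha$, so we may take $\tilde b_Q$ fresh. By Lemmas~\ref{lem:shape}(c) and~\ref{lem:test}(a), that test is then equivalent to $\Psi\models E\mid Q:\alpha$. The outcomes match by Lemma~\ref{lem:out}(a).

\smallskip\noindent\textsc{Com}.
This rule corresponds to a selection $E\mid F$ of $P\mid Q$, where $E$ marks just an output $O$ with subject $M_0$, and $F$ just an input $I$ with subject $K_0$. The outcomes match by Lemma~\ref{lem:out}(b), whatever subjects the actions carry. It remains to compare the tests.

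From left to right let $\tilde b_P,\tilde b_Q$ be those of the rule, and from right to left choose them fresh. Lemma~\ref{lem:shape}(c) gives
\[
E=(\nu\tilde b_P\tilde c)(S\mid\Phi\mid\mk O),\qquad F=(\nu\tilde b_Q\tilde d)(S'\mid\Phi'\mid\mk I),
\]
with $\tilde c,\tilde d$ fresh, $\Psi_S\simeq\Psi_P$ and $\Psi_{S'}\simeq\Psi_Q$. All names of $\Psi_Q$ and of the items of $F$ lie in $\n(Q)\cup\tilde b_Q\tilde d$. So $\tilde b_P\tilde c$ is fresh for these, and symmetrically. In particular the presentations are apart. With $\Theta=\Psi\otimes\Psi_P\otimes\Psi_Q$, the test $\Psi\models E\mid F:\tau$ reads
\begin{equation}\label{eq:one}
\Theta\vdash\Phi,\;\Phi',\;M_0\ch K_0 .
\end{equation}
For subjects $M,K$ with $\tilde b_P\tilde c\fresh M$ and $\tilde b_Q\tilde d\fresh K$, the tests for the first two premises of \textsc{Com}, and its third premise, read
\begin{equation}\label{eq:three}
\Theta\vdash\Phi,\;M_0\ch M\qquad\quad\Theta\vdash\Phi',\;K_0\ch K\qquad\quad\Theta\vdash M\ch K .
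\end{equation}
From left to right, the subjects of the rule meet these freshness conditions, and~\eqref{eq:three} implies~\eqref{eq:one} by symmetry and transitivity. From right to left, take $M=K_0$ and $K=M_0$. These meet the freshness conditions because the presentations are apart, and~\eqref{eq:one} implies~\eqref{eq:three} by symmetry.

\smallskip
The mirror images of \textsc{Par} and \textsc{Com} account in the same way for the remaining selections of $P\mid Q$ that have an outcome.
\end{proof}

\begin{corollary}\label{cor:inv}
Let $\Psi\simeq\Psi'$ and $P\equiv Q$. Then $\Psi\otimes\Fr(P)\simeq\Psi'\otimes\Fr(Q)$, and $\tr\Psi P\alpha{P'}$ implies $\tr{\Psi'}Q\alpha{Q'}$ for some $Q'\equiv P'$.
\end{corollary}
\begin{proof}
The agents have the same selections, and tests respect $\simeq$. Apply~\eqref{eq:frame} and Theorem~\ref{thm:char}.
\end{proof}

\section{Selections and related work}\label{sec:rel}

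\subsection{The original proof}

The proof in~\cite[Section 5.2]{BJPV}, mechanised in~\cite{BPW}, works directly on derivations. For the communication case of parallel composition it uses five lemmas. Here is why their inductions are no longer needed.
\begin{itemize}
\item \emph{Finding an equivalent subject that avoids given names.} The subject of the acting prefix is written in the selection.
\item \emph{Rewriting the subject of a transition.} Outcomes do not depend on subjects.
\item \emph{Switching a derivation from the frame of one agent to that of a bisimilar agent.} A selection does not depend on the neighbouring agents.
\item \emph{Growth of the frame along a transition.} Assertions are items that every outcome retains.
\item \emph{Replacing the environment by an equivalent one.} The environment occurs only to the left of $\vdash$ in the test.
\end{itemize}
What remains of the reasoning about channels is the passage between~\eqref{eq:one} and~\eqref{eq:three}. This is our only use of channel transitivity. In addition, six of the ten structural laws, including associativity and scope extension, are instances of Corollary~\ref{cor:inv}.

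\subsection{Provenances}

The closest work is that of {\AA}man Pohjola~\cite{AP}. In his communication rule each party is labelled with the prefix subject of the other. Our choice $M=K_0$, $K=M_0$ is this idea, which also appears in an example of~\cite{BJPV}. His reduction semantics, where contexts expose the communicating prefixes and collect the conditions above them, is a precursor of selections. It describes internal steps and serves to validate the labelled semantics. Selections describe all actions and are the source of the algebraic theory.

Provenances are attached to derivations that still pass frames into the environment, so a derivation must still be transported when a neighbour is replaced. They also carry two ordered sequences of binders, one of which must be kept aligned with the binders of the frame. Finally, results for the original calculus go through a conservativity theorem. Selections need neither the transport nor the ordered binders, and Theorem~\ref{thm:char} is about the original rules. On the other hand, \cite{AP} proves more than we do, since it also covers weak bisimilarity and channel relations that are not symmetric or transitive.

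\subsection{Other ingredients}

Solutions come from the chemical abstract machine~\cite{BB} and Milner's standard forms~\cite{Milner}, and Lemma~\ref{lem:out} is in essence his calculation with abstractions and concretions. Normal forms play a related role for the applied pi-calculus~\cite{ABF}. Collecting conditions first and checking them afterwards is the idea of symbolic semantics~\cite{HL}, developed for psi-calculi in~\cite{JVP}. The up-to technique and the candidate relation for replication used below follow pi-calculus practice~\cite{SW}. Up-to techniques for psi-calculi, and their use in shortening the proof for replication, are due to {\AA}man Pohjola and Parrow~\cite{APP}. Our candidate relation for parallel composition is a restriction-free version of the one in~\cite{BJPV}.

\section{Bisimilarity}\label{sec:bis}

\subsection{Definition}

\begin{definition}[Bisimulation~\cite{BJPV}]
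A relation $\R$ on triples $(\Psi,P,Q)$ is a \emph{bisimulation} if each of its triples satisfies:
\begin{enumerate}
\item Static equivalence: $\Psi\otimes\Fr(P)\simeq\Psi\otimes\Fr(Q)$.
\item Symmetry: $\R(\Psi,Q,P)$.
\item Extension: $\R(\Psi\otimes\Psi',P,Q)$ for every $\Psi'$.
\item Simulation: if $\tr\Psi P\alpha{P'}$ and $\bn(\alpha)\fresh\Psi,Q$, then $\tr\Psi Q\alpha{Q'}$ for some $Q'$ with $\R(\Psi,P',Q')$.
\end{enumerate}
We write $P\bis_\Psi Q$ if some bisimulation contains $(\Psi,P,Q)$. We write $P\sim_\Psi Q$ if $P\sigma\bis_\Psi Q\sigma$ for every finite sequence $\sigma$ of substitutions, and $\sim$ for $\sim_\one$.
\end{definition}

The ternary relation $\bis$ is the largest bisimulation, and it is equivariant.

For an equivariant $\R$, it suffices to check simulation on one alpha variant of each transition with $\bn(\alpha)\fresh\Psi,Q$. Indeed, two such variants differ by a permutation of names fresh for $\Psi$ and $Q$. By Theorem~\ref{thm:char} and Lemma~\ref{lem:shape}(a), the object and derivative of an output of $Q$ have their names in $\n(Q)\cup\bn(\alpha)$. So the same permutation alpha-converts the answer of $Q$, and it keeps the derivatives related. From now on we take $\bn(\alpha)$ fresh.

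By Corollary~\ref{cor:inv}, the relations
\[
\{(\Psi,P,Q):P\equiv Q\}\qquad\text{and}\qquad\{(\Psi',P',Q'):\Psi'\simeq\Psi,\ P'\equiv P\bis_\Psi Q\equiv Q'\}
\]
are bisimulations. Hence $\bis_\Psi$ contains $\equiv$, and depends on $\Psi$ only up to $\simeq$.

\subsection{Algebraic properties}

The following three theorems are the algebraic results of~\cite[Section 5.2]{BJPV}. All agents displayed are assumed to be well formed.

\begin{theorem}\label{thm:pres}
For every $\Psi$, the relation $\bis_\Psi$ is an equivalence, and:
\begin{enumerate}
\item If $P\bis_\Psi Q$ then $P\mid R\bis_\Psi Q\mid R$.
\item If $P\bis_\Psi Q$ and $a\fresh\Psi$ then $(\nu a)P\bis_\Psi(\nu a)Q$.
\item If $P\bis_\Psi Q$ then ${!P}\bis_\Psi{!Q}$.
\item If $P_i\bis_\Psi Q_i$ for all $i$ then $\case\tilde\varphi:\tilde P\bis_\Psi\case\tilde\varphi:\tilde Q$.
\item If $P\bis_\Psi Q$ then $\overline MN.P\bis_\Psi\overline MN.Q$.
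\item If $P[\tilde x:=\tilde L]\bis_\Psi Q[\tilde x:=\tilde L]$ for all $\tilde L$ then $\underline M(\lambda\tilde x)N.P\bis_\Psi\underline M(\lambda\tilde x)N.Q$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:cong}
For every $\Psi$, the relation $\sim_\Psi$ is a congruence: it is an equivalence preserved by every operator, the names bound by the operator being fresh for $\Psi$. In particular $\sim$ is preserved by all contexts.
\end{theorem}

The freshness proviso is explicit in the version of Theorem~\ref{thm:pres} in~\cite{BJPV}, and tacit in the congruence theorem there. We show at the end of this section that it cannot be omitted.

\begin{theorem}\label{thm:struct}
The following laws hold for every $\sim_\Psi$, and in particular for $\sim$.
\[
\begin{array}{rcll}
P&\sim&P\mid\nil\\
P\mid(Q\mid R)&\sim&(P\mid Q)\mid R\\
P\mid Q&\sim&Q\mid P\\
(\nu a)\nil&\sim&\nil\\
(\nu a)(\nu b)P&\sim&(\nu b)(\nu a)P\\
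P\mid(\nu a)Q&\sim&(\nu a)(P\mid Q)&\text{if }a\fresh P\\
\overline MN.(\nu a)P&\sim&(\nu a)\overline MN.P&\text{if }a\fresh M,N\\
\underline M(\lambda\tilde x)N.(\nu a)P&\sim&(\nu a)\underline M(\lambda\tilde x)N.P&\text{if }a\fresh\tilde x,M,N\\
\case\tilde\varphi:\widetilde{(\nu a)P}&\sim&(\nu a)\,\case\tilde\varphi:\tilde P&\text{if }a\fresh\tilde\varphi\\
{!P}&\sim&P\mid{!P}
\end{array}
\]
\end{theorem}

The proofs use one standard device. For a ternary relation $\R$, let $\R^*$ be the least relation that contains $\R$ and $\bis$ and is closed under
\[
\frac{\R^*(\Psi,P,Q)\qquad\R^*(\Psi,Q,R)}{\R^*(\Psi,P,R)}\qquad\qquad
\frac{\R^*(\Psi,P,Q)\qquad b\fresh\Psi}{\R^*(\Psi,(\nu b)P,(\nu b)Q)} .
\]

\begin{lemma}[Up-to technique]\label{lem:upto}
Let $\R$ be equivariant, and let each of its triples satisfy the four clauses with $\R^*$ in place of $\R$. Then $\R^*$ is a bisimulation.
\end{lemma}
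\begin{proof}
The relation $\R^*$ is equivariant, and permutations preserve the heights of its derivations. We prove the four clauses by induction on height. They hold for triples in $\R$ and in $\bis$. For the transitivity rule each clause composes, taking $\bn(\alpha)$ fresh for all three agents.

In the restriction rule $b\fresh\Psi$, so we can rename $b$ in the premise to any fresh name. Symmetry is inherited from the premise. So is agreement of the frames on a condition $\varphi$, taking $b\fresh\varphi$, and so is extension by $\Psi'$, taking $b\fresh\Psi'$. Given a transition of $(\nu b)P$, take $b$ fresh for it. Up to alpha conversion, it comes from a transition of $P$ by \textsc{Scope} or \textsc{Open}. The same rule applies to the answer of $Q$. The derivatives are related by the restriction rule in the first case, and directly in the second.
\end{proof}

Taking $\R=\emptyset$ shows that $\bis_\Psi$ is transitive, hence an equivalence, and proves Theorem~\ref{thm:pres}(2). Since $\R^*$ is closed under $\equiv$, we may from now on treat derivatives as solutions.

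\begin{proof}[Proof of Theorem~\ref{thm:pres}(1)]
Let $S$ range over parallel compositions of components, and put
\[
\R=\{(\Psi,\;P\mid S,\;Q\mid S):P\bis_{\Psi\otimes\Psi_S}Q\}.
\]
Every agent $R$ satisfies $R\equiv(\nu\tilde e)S'$ for some $S'$ and fresh $\tilde e$. Extending by $\Psi_{S'}$ and then restricting, we get
\begin{equation}\label{eq:close}
P\bis_{\Psi\otimes\Psi_S}Q\text{ and }\tilde a\fresh\Psi\quad\Longrightarrow\quad
\R^*\big(\Psi,\;(\nu\tilde a)(P\mid S\mid R),\;(\nu\tilde a)(Q\mid S\mid R)\big).
\end{equation}
With $S$ and $\tilde a$ empty, this reduces the claim to the hypothesis of Lemma~\ref{lem:upto}.

Clearly $\R$ is equivariant, symmetric and closed under extension. Fix one of its triples and write $\Psi^+=\Psi\otimes\Psi_S$. Its static equivalence amounts to
\begin{equation}\label{eq:stat}
\Psi^+\otimes\Fr(P)\simeq\Psi^+\otimes\Fr(Q),
\end{equation}
which holds because $P\bis_{\Psi^+}Q$.

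For simulation we use Theorem~\ref{thm:char} throughout. A transition of $P\mid S$ in $\Psi$ with action $\alpha$ is realised by some $E\mid F$, where $P\leadsto E$ and $S\leadsto F$. Present $F$ with fresh binders. Let $S_0$ consist of the assertions in $S$. These are exactly the assertion items of $F$, so Lemma~\ref{lem:test} applies with our $\Psi^+$. For the same reason every outcome of $F$ has a derivative of the form $S_0\mid R$. There are three cases.

\smallskip\noindent\emph{$F$ is idle.}
By Lemmas~\ref{lem:out}(a) and~\ref{lem:test}(a), the derivative is $P'\mid S$ where $\tr{\Psi^+}P\alpha{P'}$. So $\tr{\Psi^+}Q\alpha{Q'}$ with $P'\bis_{\Psi^+}Q'$. By the same lemmas, $Q\mid S$ moves to $Q'\mid S$.

\smallskip\noindent\emph{$E$ is idle.}
By Lemma~\ref{lem:out}(a), the derivative is $P\mid U$ where $F\xmapsto\alpha U$. By Lemma~\ref{lem:test}(b) and~\eqref{eq:stat}, the selection $Q\mid F$ also passes its test. So $Q\mid S$ moves to $Q\mid U$.

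\smallskip\noindent\emph{$E$ and $F$ are complementary.}
By Lemma~\ref{lem:out}(b), the derivative is $(\nu\tilde a)(P'\mid U)$, where $\tilde a$ is fresh, $E\xmapsto\beta P'$, and $U$ comes from a matching outcome of $F$. Give $\beta$ the subject of the prefix marked in $F$, and let $\Phi$ be the conditions of $F$. By Lemma~\ref{lem:test}(c),
\[
\tr{\Psi^+}P\beta{P'}\qquad\text{and}\qquad\Psi^+\otimes\Fr(P)\vdash\Phi .
\]
By simulation, some selection $E'$ of $Q$ realises $(\Psi^+,\beta,Q')$ with $P'\bis_{\Psi^+}Q'$. By~\eqref{eq:stat} we have $\Psi^+\otimes\Fr(Q)\vdash\Phi$. The same two lemmas now show that $E'\mid F$ realises $(\Psi,\tau,(\nu\tilde a)(Q'\mid U))$.

\smallskip
In each case the two derivatives are related by~\eqref{eq:close}, with $S_0$ for $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:struct}]
With binders chosen fresh, a substitution maps an instance of a law to an instance of the same law. So it suffices to prove the laws for $\bis_\Psi$. The first six hold for $\equiv$, by the monoid laws for solutions and~\eqref{eq:sol}.

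In the last four, both sides are guarded. By~\eqref{eq:frame} they are statically equivalent in every environment. By Lemma~\ref{lem:upto} it remains to see that, for any $\Psi$ and $\alpha$, they have the same derivatives up to $\equiv$. We use Theorem~\ref{thm:char}, taking $a\fresh\Psi,\alpha$.

For replication the two sides have the same active selections by definition. For case they do too, since $(\nu a)E\mid[\varphi_i]=(\nu a)(E\mid[\varphi_i])$. For output and input each side has one active selection, and the two have the same test because $a\fresh M$. Their outcomes agree for output because $a\fresh N$. For input, if the object of $\alpha$ is $N[\tilde x:=\tilde L]$ then $a\fresh\tilde L$ by Law 1. So $((\nu a)P)[\tilde x:=\tilde L]=(\nu a)(P[\tilde x:=\tilde L])$, and again the outcomes agree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pres}(3)--(6)]
For (4)--(6), let $\R$ consist of the instances of the conclusions whose hypotheses hold. It is equivariant, symmetric and closed under extension, and all frames are $\one$. A transition by \textsc{Case}, \textsc{Out} or \textsc{In} is answered by the same rule, and the hypothesis gives bisimilar derivatives. So Lemma~\ref{lem:upto} applies.

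For (3), let $\R=\{(\Psi,\;R\mid{!P},\;R\mid{!Q}):P\bis_\Psi Q\}$. It is equivariant and the first three clauses are immediate. Write $P^n$ for $n$ parallel copies of $P$. Unfolding the selection rule for replication shows that every selection of $R\mid{!P}$ is $E\mid{!P}$, where $R\mid P^n\leadsto E$ for some $n\ge0$. By Theorem~\ref{thm:char} and Lemmas~\ref{lem:out}(a) and~\ref{lem:test}(a), an $\alpha$-derivative of $R\mid{!P}$ is therefore $U\mid{!P}$, where $\tr\Psi{R\mid P^n}\alpha U$.

Part (1), transitivity and Theorem~\ref{thm:struct} give
\[
R\mid P^n\bis_\Psi R\mid Q^n\qquad\text{and}\qquad(R\mid Q^n)\mid{!Q}\bis_\Psi R\mid{!Q}.
\]
By the first, $\tr\Psi{R\mid Q^n}\alpha V$ with $U\bis_\Psi V$, so $(R\mid Q^n)\mid{!Q}$ moves to $V\mid{!Q}$. By the second, $\tr\Psi{R\mid{!Q}}\alpha W$ with $V\mid{!Q}\bis_\Psi W$. Now $\R(\Psi,\,U\mid{!P},\,U\mid{!Q})$ and $U\mid{!Q}\bis_\Psi V\mid{!Q}\bis_\Psi W$, so the derivatives are related by $\R^*$. Apply Lemma~\ref{lem:upto} and take $R=\nil$.
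\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cong}]
The relation $\sim_\Psi$ is an equivalence because $\bis_\Psi$ is. Consider an operator applied to arguments related by $\sim_\Psi$, and a sequence $\sigma$. Rename the binders of the operator to fresh names. This permutation fixes $\Psi$, so by equivariance the arguments stay related. Now $\sigma$ commutes with the operator and Theorem~\ref{thm:pres} applies. For input, the hypothesis of (6) is supplied by the sequences $\sigma[\tilde x:=\tilde L]$. Finally, $\one$ is equivariant and so has empty support, which makes the proviso vacuous for $\sim$.
\end{proof}

To see that the proviso is needed, consider the following instance. There is a single term $*$, with empty support. The conditions are the names and $\top$, and $*\ch*$ is $\top$. Assertions are finite sets of names under union, and they entail $\top$ and their members. Substituting for $\tilde x$ turns the conditions in $\tilde x$ into $\top$ and deletes $\tilde x$ from assertions. All requisites hold. Let $Q=\overline{*}\,{*}.\nil$ and $P=\case a:Q$. Then $P\sim_{\{a\}}Q$, since every extension of $\{a\}$ entails both $a$ and $\top$. But in the environment $\{a\}$ the agent $(\nu a)Q$ has a transition and $(\nu a)P$ has none.

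The proviso can be dropped in instances where names are terms and $P[a:=b]=(a\;b)\cdot P$ for fresh $b$. There the renaming in the last proof is itself a sequence of substitutions, and so preserves $\sim_\Psi$.

\section{Conclusion and Further Work}\label{sec:conc}

We have derived the compositionality, congruence and structural laws of strong bisimilarity, for all psi-calculi, from one characterisation of transitions. It separates the choice of prefixes, which is purely syntactic, from the logical test and from the computation of the derivative.

Unlike the proofs of~\cite{BJPV,AP}, ours has not been machine checked. A mechanisation would need multisets under sets of binders, and would show how much of the saving survives full formality. It would also be worth trying selections on weak bisimilarity and on the directed connectivity of~\cite{AP}, for which the single channel condition in our test looks well suited.

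\end{document}
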